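\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\abs[1]{\left\lvert #1\right\rvert}
\newcommand\cP{\mathcal{P}}

\begin{document}
\title{Small unions of comparability graphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all integers $k,d\ge2$, we find a union $G$ of $d$ comparability graphs with clique number $k$ and $\frac{\abs{V(G)}}{\alpha(G)}=\chi(G)=k^d$ that has only $k^{2d+3}\exp(O(\sqrt{d\log d\log k}))$ vertices. The earlier construction for general $k$ needs $k^{\Omega(dk)}$ vertices.
We also show that chromatic number $k^d$ is attained by a union of $d$ cographs, even ones whose components are complete multipartite. For such unions and fixed $d$, the least number of vertices needed to reach any fixed fraction $\gamma<1$ of $k^d$ is $k^{2d-1+o(1)}$.
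Finally, we improve the Ramsey upper bound for unions of a few comparability graphs, and we give explicit graphs of large girth with prescribed $\frac{\abs{V(G)}}{\alpha(G)}=\chi(G)$.
\end{abstract}
\maketitle

\section{Introduction}

We denote the clique number, independence number, chromatic number, and fractional chromatic number of a graph $G$ by $\omega(G)$, $\alpha(G)$, $\chi(G)$, and $\chi_f(G)$. They satisfy $\frac{\abs{V(G)}}{\alpha(G)}\le\chi_f(G)\le\chi(G)$.
The \emph{union} of graphs $H_1,\ldots,H_d$ on a common vertex set has edge set $E(H_1)\cup\cdots\cup E(H_d)$.
The \emph{comparability graph} of a partial order joins every two comparable elements, and is perfect.
A union $G$ of $d$ perfect graphs has a product coloring with at most $\omega(G)^d$ colors, and Gy\'arf\'as~\cite[Problem 5.3]{Gy} asked for the best possible bound when $d=2$.
After work of Dumitrescu and T\'oth~\cite{DT} and of Pach and Tomon~\cite{PT}, the question was recently settled for every $d$.

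\begin{theorem}[Cames van Batenburg, Chudnovsky, Cook, Davies, Kim, and Oum~\cite{CCCDKO}]\label{thm:old}
For all $k,d\ge1$, some union $G$ of $d$ comparability graphs satisfies $\omega(G)=k$ and $\frac{\abs{V(G)}}{\alpha(G)}=\chi_f(G)=\chi(G)=k^d$.
\end{theorem}

The graphs in~\cite{CCCDKO} contain a $k^d$-chromatic subgraph of girth at least $3k-2$, so they have at least $(k^d-2)^{k-1}$ vertices. Lexicographic products give smaller examples when $k$ has only small prime factors, but are of no help when $k$ is prime. Our main result is that polynomially many vertices suffice for every $k$, with no loss in any of the parameters.

\begin{theorem}\label{thm:main}
For all $k,d\ge2$, there is a union $G$ of $d$ comparability graphs such that $\omega(G)=k$, $\frac{\abs{V(G)}}{\alpha(G)}=\chi_f(G)=\chi(G)=k^d$, and
\[
\abs{V(G)}\le k^{2d+3}\exp\bigl(O(\sqrt{d\log d\log k})\bigr),
\]
where the implied constant is absolute.
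\end{theorem}

Since $\abs{V(G)}\ge k^d$, the least order of a graph as in Theorem~\ref{thm:old} is therefore $k^{\Theta(d)}$. The coefficient $2$ of $d$ cannot be lowered in a bound valid for all $k$, because a triangle-free graph with chromatic number $2^d$ has $\Omega(4^d)$ vertices.

The comparability graphs can also be taken to be very simple. Call a graph a \emph{multicluster} if each of its components is complete multipartite. Multiclusters are \emph{cographs}, that is, they have no induced four-vertex path. In particular, they are permutation graphs, so both they and their complements are comparability graphs.

\begin{theorem}\label{thm:cograph}
For all $k,d\ge2$, there is a union $G$ of $d$ multiclusters such that $\omega(G)=k$, $\chi(G)=k^d$, and $\abs{V(G)}\le k^{4d-1}\exp\bigl(O(\sqrt{d\log d\log k})\bigr)$.
\end{theorem}

Thus $\omega^d$ is the optimal $\chi$-bounding function for unions of $d$ cographs, of $d$ permutation graphs, and of $d$ cocomparability graphs. See~\cite{ABSZ} for related results on Boolean combinations of graphs. If we ask only for a fixed fraction of $k^d$, then we can determine the exponent exactly.

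\begin{theorem}\label{thm:tight}
Fix $d\ge2$ and $0<\gamma<1$. As $k\to\infty$, the least order of a union $G$ of $d$ multiclusters with $\omega(G)\le k$ and $\chi(G)\ge\gamma k^d$ is $k^{2d-1+o(1)}$. The same holds with $\frac{\abs{V(G)}}{\alpha(G)}$ in place of $\chi(G)$.
\end{theorem}

The order of these graphs matters in Ramsey theory. Let $f_d(n)$ be the largest integer such that every $n$-vertex union of $d$ comparability graphs has a clique or an independent set of that size. Dumitrescu and T\'oth~\cite{DT} proved that $n^{1/(d+1)}\le f_d(n)\le n^{(1+\log_2d)/d}$, and Kor\'andi and Tomon~\cite{KT} proved that $f_2(n)=n^{1/3+o(1)}$. As far as we know, no exponent below $1/3$ was known for $f_3$ or $f_4$.

\begin{theorem}\label{thm:ramsey}
Fix $d\ge3$ and an integer $j\ge1$ with $j(j+1)\le d\le(j+1)(j+2)$. Then
\[
f_d(n)\le n^{\frac{\beta}{d+\beta}+o(1)},\qquad\text{where}\quad\beta=\frac{(2j+1)d-j(j+1)}{d+j(j+1)}.
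\]
In particular, $f_3(n)\le n^{7/22+o(1)}$, $f_4(n)\le n^{5/17+o(1)}$, and $f_6(n)\le n^{1/4+o(1)}$.
\end{theorem}

For large $d$, the bound of~\cite{DT} remains better. We have not been able to extend the lower bound of Theorem~\ref{thm:tight} to arbitrary comparability graphs. For fixed $d$, the least order in Theorem~\ref{thm:old} is thus only located between $k^d$ and $k^{2d+3+o(1)}$, and we do not decide whether $f_d(n)=n^{1/(d+1)+o(1)}$ for $d\ge3$.

The constructions for the theorems above are probabilistic. In the appendix, we separately solve the problem, posed in~\cite{CCCDKO}, of constructing explicit graphs of large girth with prescribed $\frac{\abs{V(G)}}{\alpha(G)}=\chi(G)$.

\section{The construction}\label{sec:construction}

Let $[k]=\{1,\ldots,k\}$, and let $k,d\ge2$ throughout. Logarithms are natural.

As in~\cite{CCCDKO}, we keep the clique number down by preventing triangles that mix different partial orders. In place of large girth, we use Behrend's spheres~\cite{Behrend}, in the manner of Ruzsa and Szemer\'edi~\cite{RS} and Erd\H{o}s, Frankl, and R\"odl~\cite{EFR}. Defining a partial order by distances in an auxiliary graph is an idea of Fox~\cite{Fox} and of Kor\'andi and Tomon~\cite{KT}. To obtain the exact independence number, we show that an independent set that departs from a color class loses more along a boundary than it can gain from random fluctuations. This resembles the Imry--Ma argument~\cite{IM} from statistical physics.

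\subsection*{Parameters}
The construction depends on a real number $W\ge k^{d-1}$. Let $\ell=\sqrt{\log d\log W}$ and $M=\lceil\exp(C_1\ell)\rceil$, where $C_1\ge1$ is an absolute constant. Let $r$ be the least integer with $M^{r-4}\ge W$, and let $N$ be a prime with $7d^2M\le N\le14d^2M$. Put $\Lambda=\max\{d,r,\log k,\log M\}$.

We have $\log2\le\log d\le\ell$, $d\log k\le2\log W\le4\ell^2$, and $5\le r\le5+\ell/\log d$. Hence $\Lambda=O(C_1\ell^2)$. Given a large absolute constant $C_0$, we may therefore fix $C_1$ so that, for all $k$, $d$, and $W$,
\begin{equation}\label{eq:M}
M\ge C_0\Lambda^{10}.
\end{equation}
Since $M^r\le M^5W$, we also have
\begin{equation}\label{eq:size}
(NM)^r\le(14d^2)^rM^{10}W^2=W^2\exp(O(\ell)).
\end{equation}

The vectors in $\{0,7d,14d,\ldots,7d(M-1)\}^r$ have at most $rM^2$ different Euclidean norms. So at least $M^{r-2}/r\ge WM^2/r$ of them have the same norm. Let $A$ be a set of these vectors, all of the same norm; its size will be specified in each proof.

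Let $\Gamma=\mathbb{Z}_N^r$ and $\cP=\Gamma\times A$. We call the elements of $\cP$ \emph{progressions}. For $P=(y,a)\in\cP$ and $s\in[d]$, let $\pi_s(P)=y+sa\in\Gamma$. Two progressions $P$ and $Q$, possibly equal, are \emph{$s$-close} if
\[
\pi_s(P)-\pi_s(Q)\in(d+s)\cdot\{-1,0,1\}^r.
\]

\begin{lemma}\label{lem:triangle}
Suppose that $P_1,P_2$ are $s_1$-close, $P_2,P_3$ are $s_2$-close, and $P_3,P_1$ are $s_3$-close. If $s_3\notin\{s_1,s_2\}$, then $P_1=P_3$.
\end{lemma}

\begin{proof}
Write $P_i=(y_i,a_i)$. Adding the three relations gives vectors $\varepsilon_i\in\{-1,0,1\}^r$ with
\[
(s_1-s_3)a_1+(s_2-s_1)a_2+(s_3-s_2)a_3\equiv\sum_{i=1}^3(d+s_i)\varepsilon_i\pmod N.
\]
The coordinates on the left are multiples of $7d$ of absolute value at most $7d(d-1)(M-1)$, and those on the right have absolute value at most $6d$. As $N\ge7d^2M$, the two sides are equal in $\mathbb{Z}^r$, and so both vanish.

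If $s_1=s_2$, then the left side shows that $a_1=a_3$. Otherwise, it shows that one of $a_1,a_2,a_3$ is a convex combination of the other two with positive coefficients. Since they lie on a sphere, again $a_1=a_3$.

The absolute value of a coordinate of $(d+s_1)\varepsilon_1+(d+s_2)\varepsilon_2$ is less than $d$, or equal to $d+s_1$ or $d+s_2$, or greater than $2d$. It is never $d+s_3$, so $\varepsilon_3=0$. Thus $\pi_{s_3}(P_1)=\pi_{s_3}(P_3)$, and hence $y_1=y_3$.
\end{proof}

Let $V=\cP\times[k]$. By~\eqref{eq:size},
\begin{equation}\label{eq:V}
\abs{V}\le kW^2\exp(O(\ell)).
\end{equation}
Choose $g_s(P)\in[k]$ independently and uniformly at random for all $P\in\cP$ and $s\in[d]$. Let $x_s(P,i)$ be the element of $[k]$ congruent to $g_s(P)+i$ modulo $k$, and let $x=(x_1,\ldots,x_d)$. For $c\in[k]^d$, let $V_c=\{v\in V:x(v)=c\}$. Note that $V_c$ contains exactly one vertex of $\{P\}\times[k]$ with probability $k^{1-d}$, and otherwise contains none. For $v=(P,i)$, we write $\pi_s(v)$ for $\pi_s(P)$, and likewise for other functions on $\cP$.

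\begin{lemma}\label{lem:clique}
Let $G$ be the union of graphs $H_1,\ldots,H_d$ on $V$. Suppose that whenever $u=(P,i)$ and $v=(Q,j)$ are adjacent in $H_s$, the progressions $P$ and $Q$ are $s$-close and $x_s(u)\ne x_s(v)$. Then $\omega(G)\le k$ and $\chi(G)\le k^d$.
\end{lemma}

\begin{proof}
The map $x$ is a proper coloring of $G$. Now consider a clique of $G$ and the progressions that it uses. Any two distinct ones are $s$-close for some $s$. This $s$ is unique, by Lemma~\ref{lem:triangle} with $P_1=P_2$. The same lemma shows that the three pairs in any triple have the same $s$. So all pairs have the same $s$; if there are no pairs, take $s=1$. Two vertices of the clique with different progressions are then adjacent in $H_s$, and so have different values of $x_s$. Two vertices with the same progression have different values of $x_s$ by definition. Hence the clique has at most $k$ vertices.
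\end{proof}

Let $e_1,\ldots,e_r$ be the standard basis of $\Gamma$, and let $Y_s$ be the Cayley graph of $\Gamma$ with generators $\pm(d+s)e_i$. Since $N$ is a prime greater than $2d$, this is a Cartesian product of $r$ cycles of length $N$. Let $X_s$ be obtained from $Y_s$ by replacing each edge by a path with $k$ edges. We identify $V(X_s)$ with the set of \emph{labels}
\[
L=\Gamma\times T,\qquad\text{where}\quad T=\{0\}\cup([r]\times[k-1]).
\]
Here $(y,0)$ is the vertex $y$ of $Y_s$, and $(y,(i,j))$ is the $j$-th internal vertex of the path from $y$ to $y+(d+s)e_i$. Put $K=4r^2kN$.

\begin{lemma}\label{lem:labels}
The following hold for every $s\in[d]$.
\begin{enumerate}
\item[(a)] If $(y,t)$ and $(y',t')$ have distance less than $k$ in $X_s$, then $y-y'\in(d+s)\cdot\{-1,0,1\}^r$.
\item[(b)] Every $Z\subseteq L$ is contained in a set $U\subseteq L$ with $\abs{U}\le K\abs{Z}$ such that $X_s-U$ is connected or empty.
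\end{enumerate}
\end{lemma}

\begin{proof}
A path of length less than $k$ contains at most one vertex of $Y_s$. If it contains none, then $y=y'$. If it contains the vertex $y_0$, then each of $y$ and $y'$ is $y_0$ or of the form $y_0-(d+s)e_i$. This proves~(a).

For~(b), choose a path in $Y_s$ with at most $rN$ vertices for each ordered pair of vertices, in a translation-invariant way. All vertices lie on the same number of chosen paths, so each lies on at most $rN\abs{\Gamma}$. Let $Z'$ consist of the vertices of $Y_s$ in $Z$, together with both ends of every edge of $Y_s$ that has a subdividing vertex in $Z$. Then $\abs{Z'}\le2\abs{Z}$. By averaging, there is $y\in\Gamma$ such that at most $rN\abs{Z'}$ of the chosen paths starting at $y$ meet $Z'$. Let $C$ be the vertex set of the component of $Y_s-Z'$ containing $y$, with $C=\varnothing$ if $y\in Z'$. Then $\abs{\Gamma\setminus C}\le2rN\abs{Z}$. Let $U$ be the set of labels outside the subdivision of $Y_s[C]$. We have $Z\subseteq U$ and $\abs{U}\le2rk\abs{\Gamma\setminus C}\le K\abs{Z}$.
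\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W=k^{d+1}$ and let
\[
w=\bigl\lceil8d^2K\log\bigl(30d\abs{L}k^{d+2r}\bigr)\bigr\rceil.
\]
We have $K=O(\Lambda^4kM)$, and the logarithm is $O(\Lambda^2)$. Hence $r\abs{T}k^{d-1}w=O(\Lambda^{10}WM)$, with an implied constant that does not depend on $C_0$ or $C_1$. By~\eqref{eq:M}, this is at most $WM^2$. So we may take $\abs{A}=\abs{T}k^{d-1}w$. Fix a map $\tau:A\to T$ whose fibers all have size $k^{d-1}w$, and for $P=(y,a)$ let
\[
b_s(P)=(\pi_s(P),\tau(a))\in L.
\]
For each $s$, every label equals $b_s(P)$ for exactly $k^{d-1}w$ progressions $P$.

For $u,v\in V$, let $u\prec_sv$ if
\[
x_s(u)<x_s(v)\qquad\text{and}\qquad\operatorname{dist}_{X_s}(b_s(u),b_s(v))\le x_s(v)-x_s(u).
\]
By the triangle inequality, $\prec_s$ is a partial order. Let $G_0$ be the union of the comparability graphs of $\prec_1,\ldots,\prec_d$. Lemmas~\ref{lem:labels}(a) and~\ref{lem:clique} give $\omega(G_0)\le k$ and $\chi(G_0)\le k^d$.

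We next describe the independent sets. A \emph{pattern} is a tuple $\phi=(\phi_1,\ldots,\phi_d)$ of maps $\phi_s:L\to[k]\cup\{*\}$ such that $\phi_s$ is constant on every component of $X_s-Z_s$, where $Z_s=\phi_s^{-1}(*)$. Its \emph{weight} is $z=\sum_s\abs{Z_s}$. Let
\[
V_\phi=\{v\in V:x_s(v)=\phi_s(b_s(v))\text{ for all }s\in[d]\}.
\]
If two vertices of an independent set $I$ have equal or adjacent labels in $X_s$, then they have the same value of $x_s$. So we obtain a pattern with $I\subseteq V_\phi$ by setting $\phi_s(b_s(v))=x_s(v)$ for $v\in I$, and $\phi_s=*$ on the other labels.

As $X_s$ is connected with maximum degree $2r$, the graph $X_s-Z_s$ has at most $1+2r\abs{Z_s}$ components. Thus the number of patterns of weight $z\ge1$ is at most
\begin{equation}\label{eq:patterns}
(d\abs{L})^zk^{d+2rz}\le\bigl(d\abs{L}k^{d+2r}\bigr)^z.
\end{equation}
For each pattern, fix sets $U_s\supseteq Z_s$ as in Lemma~\ref{lem:labels}(b), so that $\sum_s\abs{U_s}\le Kz$. Fix also $c(\phi)=(c_1,\ldots,c_d)\in[k]^d$ such that $\phi_s=c_s$ on $L\setminus U_s$. None of this depends on the random choices.

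We claim that the following hold simultaneously with positive probability.
\begin{enumerate}
\item[(i)] For every $c\in[k]^d$, the size of $V_c$ differs from $w\abs{L}$ by at most $\abs{L}/(8d)$.
\item[(ii)] For all $c\in[k]^d$, $s\in[d]$, and $b\in L$, at most $2w$ vertices $v\in V_c$ have $b_s(v)=b$.
\item[(iii)] Every pattern $\phi$ of weight $z\ge1$ satisfies $\abs{V_\phi}<\abs{V_{c(\phi)}}-Kz$.
\end{enumerate}

The size of $V_c$ is binomial with mean $w\abs{L}$. By Chebyshev's inequality, (i) fails with probability at most $64d^2k^dw/\abs{L}$. This is less than $1/10$, because
\[
\abs{L}\ge kN^r\ge(7d^2)^5k\abs{A}\ge(7d^2)^5k^dw.
\]
Each count in (ii) is binomial with mean $w$. By Chernoff's bound, (ii) fails with probability at most $dk^d\abs{L}\exp(-w/3)<1/10$.

For (iii), fix a pattern $\phi$ of weight $z\ge1$, and let
\[
\xi_P=\abs{V_\phi\cap(\{P\}\times[k])}-\abs{V_{c(\phi)}\cap(\{P\}\times[k])}.
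\]
The variables $\xi_P$ are independent. Both terms of $\xi_P$ are indicators of events of probability $k^{1-d}$, except that the first is $0$ when $b_s(P)\in Z_s$ for some $s$. The exception occurs for at least $k^{d-1}wz/d$ progressions. Moreover, $\xi_P=0$ unless $b_s(P)\in U_s$ for some $s$, which occurs for at most $k^{d-1}wKz$ progressions. Therefore
\[
\sum_P\mathbb{E}\xi_P\le-\frac{wz}{d}\qquad\text{and}\qquad\sum_P\mathbb{E}\xi_P^2\le2wKz.
\]
Let $\lambda=1/(4dK)$. Since $\exp(t)\le1+t+t^2$ for $\abs{t}\le1$, Markov's inequality applied to $\exp(\lambda\sum_P\xi_P)$ gives
\[
\mathbb{P}\Bigl(\sum_P\xi_P\ge-Kz\Bigr)\le\exp\Bigl(\lambda Kz-\frac{\lambda wz}{d}+2\lambda^2wKz\Bigr)=\exp\Bigl(\frac{z}{4d}-\frac{wz}{8d^2K}\Bigr).
\]
By~\eqref{eq:patterns} and the choice of $w$, (iii) fails with probability at most $\sum_{z\ge1}(\exp(1/8)/30)^z<1/10$. This proves the claim. Fix an outcome satisfying (i)--(iii).

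It remains to make the color classes equal in size. Let $m=\min_c\abs{V_c}$. By (i), we have $m\ge w\abs{L}/2$ and $\abs{V_c}-m\le\abs{L}/(4d)$. For each $c$, greedily choose a set $R_c\subseteq V_c$ of size $\abs{V_c}-m$ on which every $b_s$ is injective. This is possible because, by (ii), each chosen vertex rules out at most $2dw$ vertices of $V_c$, and $\abs{V_c}/(2dw)\ge\abs{L}/(4d)$. Let $G$ be obtained from $G_0$ by deleting all the sets $R_c$. Then $G$ is a union of $d$ comparability graphs and has $k^dm$ vertices.

Let $I$ be an independent set of $G$. Choose a pattern $\phi$ with $I\subseteq V_\phi$, let $z$ be its weight, and let $c=c(\phi)$. If $z=0$, then $I\subseteq V_c\setminus R_c$, and so $\abs{I}\le m$. Suppose that $z\ge1$. Every $v\in R_c\setminus V_\phi$ has $b_s(v)\in U_s$ for some $s$, so $\abs{R_c\setminus V_\phi}\le Kz$. By (iii),
\[
\abs{I}\le\abs{V_\phi\setminus R_c}\le\abs{V_\phi}-\abs{R_c}+Kz<\abs{V_c}-\abs{R_c}=m.
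\]
Hence $k^d\le\frac{\abs{V(G)}}{\alpha(G)}\le\chi_f(G)\le\chi(G)\le\omega(G)^d\le k^d$, and equality holds throughout. The bound on $\abs{V(G)}$ follows from~\eqref{eq:V}.
\end{proof}

\section{Unions of cographs}

We keep the set $V$ and the random maps $x_s$ of Section~\ref{sec:construction}, now taking $\abs{A}\ge WM^2/r$. By~\eqref{eq:M}, we have $\abs{A}>3dW\log k$. Let $H_s$ be the graph on $V$ in which $u$ and $v$ are adjacent if $\pi_s(u)=\pi_s(v)$ and $x_s(u)\ne x_s(v)$. This is a multicluster, and by Lemma~\ref{lem:clique}, the union $G$ of $H_1,\ldots,H_d$ has $\omega(G)\le k$.

Let $\Phi$ be the set of the $k^{d\abs{\Gamma}}$ tuples $\phi=(\phi_1,\ldots,\phi_d)$ of maps $\phi_s:\Gamma\to[k]$. Every independent set of $G$ is contained, for some $\phi\in\Phi$, in
\[
I_\phi=\{v\in V:x_s(v)=\phi_s(\pi_s(v))\text{ for all }s\in[d]\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:cograph}]
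Take $W=k^{2d-1}$. If $\chi(G)<k^d$, then $V$ is covered by $k^d-1$ sets $I_\phi$. Fix $k^d-1$ members of $\Phi$. For each progression $P$, some $c\in[k]^d$ differs from $(\phi_s(\pi_s(P)))_{s\in[d]}$ for all of these members $\phi$. So $\{P\}\times[k]$ contains an uncovered vertex with probability at least $k^{1-d}$, independently for different $P$. It follows that
\[
\mathbb{P}(\chi(G)<k^d)\le\exp\bigl(dk^d\abs{\Gamma}\log k-k^{1-d}\abs{\Gamma}\abs{A}\bigr)<1.
\]
For some outcome, we thus have $k^d\le\chi(G)\le\omega(G)^d\le k^d$. The bound on $\abs{V(G)}$ follows from~\eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
It suffices to prove the upper bound for $\frac{\abs{V(G)}}{\alpha(G)}$ and the lower bound for $\chi(G)$.

For the upper bound, let $\varepsilon=1-\gamma$ and $W=\varepsilon^{-2}k^{d-1}$. Each $\abs{I_\phi}$ is binomial with mean $\mu=k^{1-d}\abs{\Gamma}\abs{A}=\abs{V}/k^d$. By Chernoff's bound, it exceeds $(1+\varepsilon)\mu$ with probability at most $\exp(-\varepsilon^2\mu/3)<k^{-d\abs{\Gamma}}$. So some outcome satisfies $\abs{V}/\alpha(G)\ge k^d/(1+\varepsilon)\ge\gamma k^d$. By~\eqref{eq:V}, we have $\abs{V}\le k^{2d-1+o(1)}$.

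For the lower bound, let $G$ be any union of multiclusters $H_1,\ldots,H_d$ with $\omega(G)\le k$ and $\chi(G)\ge\gamma k^d$. By a \emph{part}, we mean a part of a component of some $H_s$. Each component has at most $k$ parts. Let $t=\lceil2d/\gamma\rceil$, and call a part \emph{heavy} if it contains a $t$-vertex clique of $G$. Distinct parts of one component are complete to each other, so each component has at most $k/t$ heavy parts. A product coloring therefore colors the vertices in the heavy parts of $H_s$ with at most $k^d/t$ colors. After deleting the heavy parts of all the $H_s$, we are left with a graph $G'$ such that $\chi(G')\ge q$, where $q=\gamma k^d/2$.

We now remove independent sets from $G'$ one at a time. While fewer than $q/2$ have been removed, the remaining graph has chromatic number greater than $q/2$. It then has a vertex whose closed neighborhood has more than $q/2$ vertices. This neighborhood is covered by at most $dk$ parts, so some part still has more than $q/(2dk)$ vertices. That part is not heavy, so the subgraph of $G$ that it induces is $t^d$-colorable. Hence we can remove a further independent set of size more than $q/(2dkt^d)$. Consequently,
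\[
\abs{V(G)}\ge\frac q2\cdot\frac{q}{2dkt^d}=\frac{\gamma^2}{16dt^d}\,k^{2d-1}.\qedhere
\]
\end{proof}

\section{Ramsey bounds}

For Theorem~\ref{thm:ramsey}, we allow larger cliques and choose the multiclusters independently. When $d=2$ and $j=1$, the graph in the next lemma is essentially the complement of the graph of Kor\'andi and Tomon~\cite{KT}. In this section, implied constants may depend on $d$.

\begin{lemma}\label{lem:random}
Let $1\le j<d$, $k\ge2$, and $B=\lceil k^{d/j-1}\rceil$. There is a union $F_j(k)$ of $d$ multiclusters with $k^dB$ vertices, clique number $O(k^j\log k)$, and independence number $O(B\log k)$.
\end{lemma}

\begin{proof}
Give each of $k^dB$ vertices $v$ independent uniform values $b_s(v)\in[B]$ and $x_s(v)\in[k]$ for $s\in[d]$. Join $u$ and $v$ in $H_s$ if $b_s(u)=b_s(v)$ and $x_s(u)\ne x_s(v)$. We use the fact that a binomial variable $X$ satisfies $\mathbb{P}(X\ge t)\le2^{-t}$ whenever $t\ge6\,\mathbb{E}X$.

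Every independent set of the union lies in one of the $k^{dB}$ sets $\{v:x_s(v)=\phi_s(b_s(v))\text{ for all }s\}$, where $\phi_s:[B]\to[k]$. Each of them has expected size $B$. So with probability more than $1/2$, they all have size $O(B\log k)$.

A \emph{box} is the set of vertices with prescribed values of $(b_s,x_s)$ for $j$ indices $s$ and a prescribed value of $b_s$ for one further index. There are $k^{O(1)}$ boxes, each of expected size $k^{d-j}/B^j\le1$. So with probability more than $1/2$, all boxes have size $O(\log k)$. Fix an outcome with both properties.

Let $Q$ be a nonempty clique on which $(b_s,x_s)$ is constant for all $s$ in a proper subset $S$ of $[d]$, and let $v\in Q$. Every $u\in Q$ satisfies $b_s(u)=b_s(v)$ for some $s\notin S$. Hence, for some $s\notin S$, the map $b_s$ is constant on at least $\abs{Q}/d$ vertices of $Q$, and $(b_s,x_s)$ is constant on at least $\abs{Q}/(dk)$ of them. Start with a maximum clique and $S=\varnothing$. Applying the second conclusion $j$ times and then the first once, we see that a fraction at least $d^{-j-1}k^{-j}$ of the clique lies in one box.
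\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
The hypotheses imply that $j+1<d$ and that
\[
\lambda=\frac{j\bigl((j+1)(j+2)-d\bigr)}{d+j(j+1)}
\]
lies in $[0,1]$. A direct calculation gives
\[
\lambda j+(1-\lambda)(j+1)=\lambda\Bigl(\frac dj-1\Bigr)+(1-\lambda)\Bigl(\frac d{j+1}-1\Bigr)=\beta.
\]
Given $n$, let $k=n^{1/(d+\beta)}$, and let $G$ be the lexicographic product of $F_j(\lceil k^\lambda\rceil+1)$ and $F_{j+1}(\lceil k^{1-\lambda}\rceil+1)$. Order, clique number, and independence number are multiplicative under this product. So $G$ has at least $k^{d+\beta}=n$ vertices, and $\omega(G),\alpha(G)\le k^{\beta+o(1)}$. Moreover, $G$ is the union over $s\in[d]$ of the lexicographic products of the $s$-th multiclusters of the two factors. These products are cographs, and hence comparability graphs. Any $n$-vertex induced subgraph of $G$ gives the bound.
\end{proof}

\begin{thebibliography}{99}
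\bibitem{ABSZ} S.~Adenwalla, S.~Braunfeld, J.~Sylvester, and V.~Zamaraev, \emph{Boolean combinations of graphs}, arXiv:2412.19551.
\bibitem{Behrend} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.
\bibitem{CCCDKO} W.~Cames van Batenburg, M.~Chudnovsky, L.~Cook, J.~Davies, S.~Kim, and S.~Oum, \emph{On the chromatic number of the union of comparability graphs}, arXiv:2606.09415.
\bibitem{DT} A.~Dumitrescu and G.~T\'oth, \emph{Ramsey-type results for unions of comparability graphs}, Graphs Combin. \textbf{18} (2002), 245--251.
\bibitem{EFR} P.~Erd\H{o}s, P.~Frankl, and V.~R\"odl, \emph{The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent}, Graphs Combin. \textbf{2} (1986), 113--121.
\bibitem{Fox} J.~Fox, \emph{A bipartite analogue of Dilworth's theorem}, Order \textbf{23} (2006), 197--209.
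\bibitem{Gy} A.~Gy\'arf\'as, \emph{Problems from the world surrounding perfect graphs}, Zastos. Mat. \textbf{19} (1987), 413--441.
\bibitem{Haemers} W.~H. Haemers, \emph{Hoffman's ratio bound}, Linear Algebra Appl. \textbf{617} (2021), 215--219.
\bibitem{IM} Y.~Imry and S.-k.~Ma, \emph{Random-field instability of the ordered state of continuous symmetry}, Phys. Rev. Lett. \textbf{35} (1975), 1399--1401.
\bibitem{KT} D.~Kor\'andi and I.~Tomon, \emph{Improved Ramsey-type results for comparability graphs}, Combin. Probab. Comput. \textbf{29} (2020), 747--756.
\bibitem{LZ} S.~Lin and X.~Zhu, \emph{Uniquely circular colourable and uniquely fractional colourable graphs of large girth}, Contrib. Discrete Math. \textbf{1} (2006), 57--67.
\bibitem{LPS} A.~Lubotzky, R.~Phillips, and P.~Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.
\bibitem{PT} J.~Pach and I.~Tomon, \emph{On the chromatic number of disjointness graphs of curves}, J. Combin. Theory Ser. B \textbf{144} (2020), 167--190.
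\bibitem{RS} I.~Z. Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Vol.~II, North-Holland, 1978, pp.~939--945.
\end{thebibliography}

\appendix
\section{Explicit graphs of large girth and prescribed Hall ratio}

The existence of the graphs in the next theorem follows from work of Lin and Zhu~\cite{LZ}, and a second probabilistic proof appears in~\cite{CCCDKO}. As noted there, an explicit construction yields explicit graphs for all of Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:explicit}
For all $g\ge1$ and $h\ge2$, there is an explicit graph $H$ of girth more than $g$ with $\frac{\abs{V(H)}}{\alpha(H)}=\chi_f(H)=\chi(H)=h$.
\end{theorem}

We use the following result of Lubotzky, Phillips, and Sarnak~\cite{LPS}. Let $p$ and $q$ be primes congruent to $1$ modulo $4$ such that $q>p^8$ and $p$ is a square modulo $q$. Then $\Gamma=\mathrm{PSL}_2(\mathbb{F}_q)$ has an explicit subset $S$ of size $p+1$, consisting of $(p+1)/2$ pairs $\{s,s^{-1}\}$, whose Cayley graph has girth at least $2\log_pq$. Its adjacency operator has norm at most $2\sqrt p$ on the functions with sum zero.

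\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Choose $p\ge4h^2$, and then choose $q$ with $2\log_pq>g+(g+1)h$. A large prime $q\equiv1\pmod{4p}$ will do, by quadratic reciprocity. Fix $z\in S$ and let $S_0=S\setminus\{z,z^{-1}\}$. Let $H$ have vertex set $[h]\times\Gamma$, and join $(i,y)$ to $(j,yz^jsz^{-i})$ for all $i\ne j$, $y\in\Gamma$, and $s\in S_0$. This relation is symmetric because $S_0=S_0^{-1}$. The graph $H$ is $h$-partite, and any two parts induce a $(p-1)$-regular bipartite graph.

Suppose that $(i_0,y_0),\ldots,(i_n,y_n)=(i_0,y_0)$ is a cycle of length $n\le g$. Write $y_t=y_{t-1}z^{i_t}s_tz^{-i_{t-1}}$ with $s_t\in S_0$. Then
\[
z^{i_1}s_1z^{i_2-i_0}s_2z^{i_3-i_1}\cdots s_nz^{-i_{n-1}}=1.
\]
If $i_{t+1}=i_{t-1}$ and $s_{t+1}=s_t^{-1}$ for some $1\le t<n$, then $y_{t+1}=y_{t-1}$, which is impossible on a cycle. So the left side is a nonempty reduced word in $S$ of length at most $g+(g+1)h$. This contradicts the girth of the Cayley graph.

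On functions that are constant on each part, the adjacency operator of $H$ has eigenvalues $(h-1)(p-1)$ and $-(p-1)$. The orthogonal complement consists of the functions with sum zero on each part. Up to permuting rows and columns, the matrix between two parts is the adjacency matrix of the Cayley graph of $S_0$, which has norm at most $2\sqrt p+2$ on functions with sum zero. So the eigenvalues on the complement have absolute value at most $(h-1)(2\sqrt p+2)\le p-1$. The least eigenvalue of $H$ is therefore $-(p-1)$.

Hoffman's bound (see~\cite{Haemers}) states that an $n$-vertex $D$-regular graph with least eigenvalue $-\theta<0$ has independence number at most $n\theta/(D+\theta)$. Thus $\alpha(H)\le\abs{V(H)}/h$. Since $\chi(H)\le h$, the theorem follows.
\end{proof}

\end{document}
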